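\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{assump}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RBM}{\operatorname{RBM}}
\newcommand{\diag}{\operatorname{diag}}

\title{Little's law for perturbations and sharp dimension-free\\ convergence rates for reflected Brownian motions}
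\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A perturbation of a Harrison--Reiman reflected Brownian motion (RBM) in $\R^d_+$ travels through the coordinates along the routing Markov chain, at random times determined by the RBM. We prove a law of large numbers for these times: along a long route, the wait at coordinate $j$ averages to its mean stationary value divided by its mean local time rate. The error bounds depend only on local parameters. Neither reversibility, nor a product-form stationary law, nor uniform contraction is assumed. We deduce matching upper and lower bounds, in terms of the lifetime of the routing chain, for the decay of perturbations from stationarity. For nonpositive drifts we show that local convergence at a given coordinate is governed by the lifetime of the reversed chain. For the Symmetric Atlas model and $1\ll t\ll d^2$, a nonnegative perturbation $Y$ of the stationary gaps leaves an $L^1$-Wasserstein distance asymptotic to $(2\pi t)^{-1/2}\sum_j j\,\E Y_j$. Banerjee and Brown had proved an upper bound of order $t^{-3/32}$ and conjectured that the true decay is polynomial.
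\end{abstract}

\section{Introduction}

Let $P$ be a substochastic $d\times d$ matrix with $P^k\to0$, put $R=I-P^T$, and let $Z$ be a centered Brownian motion with positive definite covariance $\Sigma$. The process $\RBM(\Sigma,\mu,R)$ started at $x\in\R^d_+$ is the $\R^d_+$-valued solution of
\begin{equation}\label{rbm}
X(x,t)=x+\mu t+Z(t)+RL(x,t),
\end{equation}
in which $L_i$ starts at $0$, is continuous and nondecreasing, and grows only when $X_i=0$ \cite{HR}. These processes are the heavy traffic limits of open queueing networks with routing matrix $P$ \cite{Reiman}. There $X_i$ is a queue length and $L_i$ measures idleness. They also describe the gaps in rank-based particle systems \cite{PalPitman}. We always assume the stability condition
\[
b:=-R^{-1}\mu>0 .
\]
There is then a unique stationary law \cite{HW}. We write $X(\infty)$ for a sample from it, independent of $(Z(t))_{t\ge0}$, and put $m=\E X(\infty)$. In stationarity $L_i$ grows at mean rate $b_i$.

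This article asks how fast the initial state is forgotten when $d$ is large, and in particular at times far below the relaxation time of the whole system.

\subsection{Convergence rates for RBM: earlier work}

For fixed $d$ convergence is exponential \cite{BL}. Blanchet and Chen \cite{BC} used synchronous couplings to make the dependence on $d$ explicit, assuming that $P^k$ decays geometrically, uniformly in $d$. Banerjee and Budhiraja \cite{BBud} gave explicit bounds for all stable RBMs, and improved the relaxation time in \cite{BC} to a power of $\log d$. Blanchet, Chen, Si and Glynn \cite{BCSG} treated the uniformly contracting case through the derivative in the initial condition. The general theory of this derivative is in \cite{MR,LR}.

The closest work is that of Banerjee and Brown \cite{BB}. They showed that the first few coordinates converge at a stretched exponential rate independent of $d$, under conditions which include geometric decay of $R^{-1}$ above the diagonal. Outside this class they treated one example, the Symmetric Atlas model, where $P$ is simple random walk. They represented the derivative process as a random walk in a random environment, and deduced that a finite perturbation from stationarity decays at least as fast as $t^{-3/32}$. They raised three questions.
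\begin{enumerate}
\item Is the true rate for the Symmetric Atlas model polynomial \cite[Remark 4]{BB}?
\item Can the derivative process give rates, and lower bounds, for general RBMs outside their class \cite[Section 3.2]{BB}?
\item Which coordinates converge at a dimension-free rate \cite[Remark 2]{BB}?
\end{enumerate}
See \cite{survey} for a survey of this area.

\subsection{Little's law for the derivative process}

The walk of \cite{BB} waits at $j$ until $X_j$ vanishes and then takes a step according to $P$. Its route is an ordinary Markov chain. The difficulty is its clock, since the waiting times are strongly dependent and the law of the environment is in general unknown.

Theorem \ref{thm:little} identifies this clock. Along a typical long route the waiting time at $j$ may be replaced by $m_j/b_j$, in a weighted sense made precise below. This is the value that Little's formula assigns to a station with content $m_j$ and throughput $b_j$. Thus perturbations behave at large scales like noninteracting customers with these mean service times.

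For Brownian queues in tandem the route is deterministic. The statement then reduces to the known asymptotic direction of geodesics in stationary Brownian last passage percolation, an exactly solvable model; see \cite{OY,CLP,SS}. From that subject we borrow the idea of locating a maximizer by convexity and Brownian scaling. Exact solvability is replaced by a dimension-free concentration inequality for stationary local times (Lemma \ref{lem:lln}). It is proved by induction from large time scales to small ones, using the fact that $\E L_i(x,t)$ is semiconvex in $\sqrt t$. This fact is an analogue of the B\'enilan--Crandall estimate for homogeneous evolution equations \cite{BenCr}.

\subsection{Sharp dimension-free rates}

Theorem \ref{thm:pert} bounds the decay of a perturbation from above and below by survival probabilities of the routing chain, which answers the second question. Theorem \ref{thm:atlas} answers the first, with the exact exponent and constant. Theorem \ref{thm:local} and Corollary \ref{cor:unif} treat initial states which differ from stationarity in every coordinate. For uniformly transient networks with $\mu\le0$ they give a necessary and sufficient criterion in the direction of the third question (Remark \ref{rem:which}).

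\subsection{Future work}

Our error terms are stretched exponential with a small exponent. The rates expressed through the routing chain are therefore sharp when its lifetime has a heavier tail than this, for instance a polynomial one, but they do not identify exponential rates. Our assumptions neither imply nor follow from those of \cite[Theorem 1]{BB}, which allow $b$ to degenerate and place no restriction on correlations. In Theorem \ref{thm:local} the two-sided bounds concern local times and workloads. For the law of the single coordinate $X_i$ we prove only the upper bound.

\subsection{Generic notation}

Vectors are compared coordinatewise and symmetric matrices as quadratic forms. The operations $|y|$ and $y^{\pm}$ act coordinatewise, and we write $y_j$ or $y(j)$ as convenient. For a function of time, $f(s,t]=f(t)-f(s)$. We denote the $\ell^1$ norm by $\|\cdot\|_1$, the associated Wasserstein distance by $W_1$, and the norm of a random variable in $L^q$ by $\|\cdot\|_{L^q}$. Positive constants $c,C$ may change from line to line.

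\section{Sharp dimension-free convergence rates for RBM}

\subsection{Routes and waiting times}

Fix a vector $h$ with
\[
h\ge b,\qquad Rh\ge0 .
\]
One choice is $h=R^{-1}\mu^-$. \emph{When $\mu\le0$ we always take $h=b$.} The matrix $Q_{ij}=P_{ji}h_j/h_i$ is substochastic. Let $S=(S_k)_{k\ge0}$ denote a path in $\{1,\dots,d\}\cup\{\partial\}$, where $\partial$ is a cemetery at which all vectors vanish. Under $\bP_j$ it is the \emph{routing chain}, with kernel $P$ and start $j$. Under $\bQ_i$ it is the \emph{reversed chain}, with kernel $Q$ and start $i$. Expectation under $\bQ_i$ is written $\bE_i$ and acts on $S$ only. The chains are independent of all other randomness. For $U\subset\{1,\dots,d\}$ put
\[
\zeta=\min\{k:S_k=\partial\},\qquad \zeta_U=\min\{k:S_k\notin U\}.
\]

Let $(X(t),L(t))_{t\in\R}$ be the stationary solution driven by a two-sided $Z$, so that we may take $X(\infty)=X(0)$. For $y\in\R^d_+$ let $(X^y,L^y)$ be the solution which agrees with it before time $0$ and restarts from $X(0)+y$ at time $0$.

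Given such a process, say $X$, a path $S$ and an end time $t$, define
\begin{equation}\label{greedy}
s_{-1}=t,\qquad s_k=\sup\{u\le s_{k-1}:X_{S_k}(u)=0\},\qquad H_k=s_{k-1}-s_k\qquad(k<\zeta).
\end{equation}
For $k\le\zeta$ set
\[
T_k=\sum_{l<k}H_l,\qquad B_k=\sum_{l<k}\frac{b(S_l)}{h(S_l)}H_l,\qquad A_k=\sum_{l<k}\frac{m(S_l)}{h(S_l)} .
\]
These times describe the walk of \cite{BB} read backwards. A walker who sets out at time $0$ on the route $S_{k-1},\dots,S_0$, leaving each coordinate as soon as it vanishes, finishes by time $t$ exactly when $T_k\le t$. Note that $A_k$ depends on the route alone, and that $B_k=T_k$ when $\mu\le0$.

The \emph{age} $\tau_i$ at coordinate $i$ is the variable $T_\zeta$ for the stationary process and a path with law $\bQ_i$.

\subsection{Parameters and assumptions}

Fix $\Lambda=\diag(\lambda)$ with $\lambda>0$ and
\begin{equation}\label{lambda}
\Sigma\le R\Lambda+\Lambda R^T .
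\end{equation}
This is no restriction, because $\lambda=\|\Sigma\|_{\rm op}R^{-1}\one$ works by diagonal dominance. In applications there are much smaller choices. The local time scale at coordinate $j$ will be
\[
\gamma_j=2\lambda_j(R^{-1})_{jj}/h_j^2 .
\]
For a set $U$ let $\bar U=U\cup\{j:P_{ji}>0\text{ for some }i\in U\}$. The following condition concerns a set $U$ and a route length $n\ge1$, and involves constants $\alpha\in(0,1)$ and $\kappa,K\ge1$.

\begin{assump}\label{a1}
For every $j\in\bar U$:
\[
\text{I.}\ \ h_j\le\kappa b_j,\qquad\quad \text{II.}\ \ \lambda_j\le Kh_j^2,\qquad\quad \text{III.}\ \ (R^{-1})_{jj}\le n^{1-\alpha}.
\]
\end{assump}

Condition I holds with $\kappa=1$ when $\mu\le0$. Condition II bounds the noise relative to the spare capacity. In III, $(R^{-1})_{jj}$ is the mean number of visits of the routing chain to its starting point $j$. It is allowed to be almost as large as the route length, which admits recurrent geometries such as the Atlas model. No decay of $P^k$ or of the entries of $R^{-1}$ is required. The perturbations we allow are
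\[
\cY=\{y\in\R^d_+:(R^{-1}y)_j\le n^{1-\alpha}h_j\text{ for all }j\in\bar U\}.
\]

The results take their simplest form under the following stronger condition.

\begin{assump}\label{a2}
For every $j\in\{1,\dots,d\}$, conditions I and II hold, $(R^{-1})_{jj}\le K$, and $\Sigma_{jj}\ge h_j^2/K$.
\end{assump}

\subsection{Main results}

\begin{theorem}[Little's law]\label{thm:little}
Suppose Assumption \ref{a1} holds and put $\eps=\alpha/200$. Let $i\in U$ and $t\in\R$, and let $Y$ be a random element of $\cY$, which may depend on $X$ in any way. Compute the waiting times \eqref{greedy} from $X^Y$ and a path with law $\bQ_i$. Then, with probability at least $1-Ce^{-n^\eps}$,
\begin{equation}\label{little}
|B_k-A_k|\le n^{1-\eps}\quad\text{and}\quad A_k\le\kappa Kk+n^{1-\eps}
\end{equation}
for all $k\le n\wedge\zeta_U$. The constant $C$ depends only on $\alpha,\kappa,K$.
\end{theorem}

For a random vector $Y\in\R^d$ let
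\[
\Delta_Y(t)=\E\big\|X\big((X(\infty)+Y)^+,t\big)-X\big(X(\infty),t\big)\big\|_1 .
\]
Suppose that $Y\ge0$ and that $(X(\infty),Y)$ is independent of the future noise. Then $\Delta_Y(t)$ \emph{equals} the $W_1$ distance of the perturbed process from stationarity, because the coupling is monotone and $x\mapsto\sum_ix_i$ is $1$-Lipschitz.

\begin{theorem}[Perturbations from stationarity]\label{thm:pert}
Suppose Assumption \ref{a1} holds. With $\eps=\alpha/200$ and $N=n\wedge\zeta_U$, define
\begin{align*}
p^-_j(t)&=\bP_j\big(A_N>t+n^{1-\eps}\big),\\
p^+_j(t)&=\bP_j\big(N<\zeta\ \text{ or }\ \kappa(A_N\wedge\kappa KN)>t-2\kappa n^{1-\eps}\big).
\end{align*}
Let $Y$ be a random vector with $|Y|\in\cY$. Then for all $t\ge0$,
\[
\Delta_Y(t)\le\sum_j\E|Y_j|\,p^+_j(t)+e_n,
\]
and if $Y\ge0$,
\[
\Delta_Y(t)\ge\sum_j\E Y_j\,p^-_j(t)-e_n .
\]
Here $e_n=Cn^2e^{-n^\eps}\sum_{i\in U}h_i$, with $C$ as in Theorem \ref{thm:little}.
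\end{theorem}

One typically takes $n$ slightly larger than $t$, and lets $U$ contain most routes of that length. When $\mu\le0$, both bounds then involve $\bP_j(A_\zeta>(1+o(1))t)$.

We next consider initial states which are far from stationarity in every coordinate. For $\theta\ge0$ define the excess workload
\[
\Psi^\theta_i(t)=\E\big[R^{-1}\big(X(\theta X(\infty),t)-m\big)\big]_i .
\]
By \eqref{rbm}, its decrement is the deficit of local time:
\begin{equation}\label{deficit}
\Psi_i^\theta(t)-\Psi_i^\theta(t')=b_i(t'-t)-\E\big[L_i(\theta X(\infty),t')-L_i(\theta X(\infty),t)\big].
\end{equation}

\begin{theorem}[Local convergence]\label{thm:local}
Suppose $\mu\le0$. The following hold for every $i$ and $t\ge0$.
\begin{itemize}
\item[(i)] For $\theta>0$, $\theta\neq1$ and $t<t'\le\infty$, with $\Psi_i^\theta(\infty)=0$, the ratio
\[
\frac{\Psi_i^\theta(t)-\Psi_i^\theta(t')}{(1-\theta^{-1})\,b_i}\quad\text{lies between}\quad\int_t^{t'}\PP(\tau_i>u)\,du\quad\text{and}\quad\int_t^{t'}\PP(\theta^2\tau_i>u)\,du .
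\]
\item[(ii)] Let $\theta>1$ and $p=\PP(\theta^2\tau_i>t)$. If the initial state $\xi$ is independent of the noise and stochastically between $\theta^{-1}X(\infty)$ and $\theta X(\infty)$, then, with an absolute constant $C$,
\[
W_1\big(X_i(\xi,t),X_i(\infty)\big)\le C\theta^3b_i\gamma_i\,p\log(e/p).
\]
\item[(iii)] From the origin, $b_i\E(\tau_i/4-t)^+\le-\Psi^0_i(t)\le b_i\E(\tau_i-t)^+$. For $\theta>1$ and deterministic $0\le x\le\theta m$,
\[
\E|X_i(x,t)-X_i(X(\infty),t)|\le2b_i\,\E(\theta^2\tau_i-t)^+ .
\]
\end{itemize}
\end{theorem}

Part (ii) covers, for example, a change of load, where $\xi$ is stationary for some drift between $\theta\mu$ and $\mu/\theta$. Theorem \ref{thm:local} reduces local convergence to the tail of the age, and Theorem \ref{thm:little} computes that tail.

\begin{cor}\label{cor:unif}
Suppose Assumption \ref{a2} holds, with no sign condition on $\mu$, and let $\eps=1/400$. There are $c,C$ depending only on $\kappa,K$ such that $c\zeta\le A_\zeta\le C\zeta$ and, for all $i$ and $t\ge1$,
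\begin{gather}
\bQ_i\big(A_\zeta>t+Ct^{1-\eps}\big)-Ce^{-t^\eps}\le\PP(\tau_i>t)\le\bQ_i\big(\kappa A_\zeta>t-Ct^{1-\eps}\big)+Ce^{-t^\eps},\label{agetail}\\
\E|X_i(\zero,t)-X_i(X(\infty),t)|\le Ch_i\big(\bE_i(\zeta-ct)^++e^{-ct^\eps}\big).\label{origin}
\end{gather}
\end{cor}

\begin{remark}\label{rem:which}
Consider a family of RBMs with $\mu\le0$ which satisfy Assumption \ref{a2} with a common $K$. Choose a coordinate $i=i(d)$ in each, and start from $\theta X(\infty)$ for a fixed positive $\theta\ne1$. By \eqref{deficit}, Theorem \ref{thm:local}(i) and \eqref{agetail}, the mean of $L_i(t,t+1]/b_i$ tends to $1$ uniformly in $d$ \emph{if and only if} the laws of $\zeta$ under $\bQ_{i(d)}$ are tight. In that case the law of $X_i/b_i$ also converges uniformly in $d$, by part (ii).
\end{remark}

\subsection{Applications}

\begin{example}[Generalized Jackson networks]
Let $a\ge0$ be the vector of external arrival rates, $\nu=R^{-1}a>0$ the vector of throughputs, and $P_j$ the $j$-th row of $P$, written as a column. The heavy traffic covariance is \cite{Reiman}
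\[
\Sigma=\diag(a_jc_{a,j}^2)+\sum_j\nu_j\big[c_{s,j}^2(e_j-P_j)(e_j-P_j)^T+\diag(P_j)-P_jP_j^T\big],
\]
where $c_{a,j},c_{s,j}$ are coefficients of variation. When they all equal $1$, this matrix is $R\diag(\nu)+\diag(\nu)R^T$. So \eqref{lambda} holds with $\lambda=\max_j(1\vee c_{a,j}^2\vee c_{s,j}^2)\,\nu$, and $h$ may be taken to be a multiple of $\nu$. Conditions I and II therefore hold uniformly, for any routing matrix, if the coefficients of variation are bounded and $\nu_j,b_j$ are bounded above and below.
\end{example}

\begin{example}[Lattice networks]
Let $P$ be simple random walk killed on leaving $\{1,\dots,D\}^r$, where $r\ge3$. Let $\mu=-R\one$, so that $b=h=\one$ and $Q=P$. Assumption \ref{a2} holds for any covariance with $\Sigma\le2KR$ and $\Sigma_{jj}\ge1/K$, where $K\ge2$. The stationary law is in general unknown.

Let the site $i$ have $k\ge1$ entries equal to $1$ and the others equal to $\lfloor D/2\rfloor$. By the usual gambler's ruin estimate, $\bQ_i(\zeta>u)\asymp u^{-k/2}$ for $1\le u=O(D^2)$. Hence $\PP(\tau_i>t)\asymp t^{-k/2}$ for $C\le t\le D^2$, uniformly in $D$. Theorem \ref{thm:pert}, with $n\asymp t$ and $U$ the ball of radius $n$ around $i$, gives $\Delta_{e_i}(t)\asymp t^{-k/2}$ in the same range.
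\end{example}

\section{Perturbations from stationarity for the Symmetric Atlas model}

Take $d+1$ Brownian particles on the line. The lowest has unit drift, the others have none, and the particle of rank $k$ has volatility $\sigma_k\in[\underline\sigma,\overline\sigma]\subset(0,\infty)$. The gaps form an RBM with
\[
P_{ij}=\tfrac12\one\{|i-j|=1\},\qquad\mu=-e_1,\qquad\Sigma=\sum_{k=1}^{d+1}\sigma_k^2(e_k-e_{k-1})(e_k-e_{k-1})^T,
\]
where $e_0=e_{d+1}=0$. The Symmetric Atlas model is the case $\sigma_k\equiv1$, in which $\Sigma=2R$. We perturb the stationary gaps by the first $d$ entries of a random sequence $Y=(Y_j)_{j\ge1}$. Its law does not depend on $d$, but it may be correlated with $X(\infty)$.

\begin{theorem}\label{thm:atlas}
Suppose $0<\E\|Y\|_1^3<\infty$, and let $t\to\infty$ and $d\to\infty$ with $t/d^2\to0$. There are $c,C$ depending only on $\underline\sigma,\overline\sigma$ such that, eventually,
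\[
\Delta_Y(t)\le C\sum_{j\ge1}\E|Y_j|\Big(1\wedge\frac j{\sqrt t}\Big),\qquad\text{and if $Y\ge0$,}\qquad\Delta_Y(t)\ge\frac c{\sqrt t}\sum_{j\le\sqrt t}j\,\E Y_j .
\]
For the Symmetric Atlas model, if $Y\ge0$ and $\sum_jj\,\E Y_j<\infty$, then
\[
\Delta_Y(t)=\frac{1+o(1)}{\sqrt{2\pi t}}\sum_{j\ge1}j\,\E Y_j .
\]
\end{theorem}

\begin{example}
Let the $Y_j$ be independent exponentials with means $j^{-1-\beta}$. The upper bound in \cite[Corollary 2]{BB} has order $t^{-3\beta/(32(1+\beta))}$. By Theorem \ref{thm:atlas}, the true order for $1\ll t\ll d^2$ is $t^{-\beta/2}$ if $0<\beta<1$, is $t^{-1/2}\log t$ if $\beta=1$, and is $t^{-1/2}$ if $\beta>1$.
\end{example}

\section{Proofs: Little's law}\label{sec:little}

\subsection{Fundamental properties of RBM}

We use four known facts about RBM.
\begin{itemize}
\item[(F1)] For each continuous input $\psi$ with $\psi(0)\ge0$, the reflection problem $X=\psi+RL$ has a unique solution. It depends continuously on $\psi$ and satisfies $L_i(t)=\sup_{s\le t}[(P^TL)_i(s)-\psi_i(s)]^+$ \cite{HR}.
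\item[(F2)] If $\psi'-\psi$ is nonnegative and nondecreasing, then $X\le X'$ and $L-L'$ is nondecreasing \cite{KW}.
\item[(F3)] $X(\infty)$ has a density and an exponential moment, and $X(x,t)\to X(\infty)$ in law for every $x$ \cite{HW,BL}.
\item[(F4)] If equality holds in \eqref{lambda}, the $X_j(\infty)$ are independent exponentials with means $\lambda_j/b_j$ \cite{HW}.
\end{itemize}
By (F1)--(F3), the solutions started from $\zero$ at time $-u$ increase as $u\to\infty$ to a stationary solution. This is our version of $(X(t))_{t\in\R}$. It is adapted to the filtration $(\cF_t)$ of past increments of $Z$.

\medskip
\noindent\textbf{Normalization.} In the proofs, unless stated otherwise, we divide the $j$-th coordinates of $X,L,Z,\mu,b,m,y$ by $h_j$, and we divide $\lambda_j$ by $h_j^2$. The reflection matrix becomes $I-Q$, and \eqref{lambda} holds with $I-Q$ in place of $R$. With $G=(I-Q)^{-1}$ we have
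\[
0<b\le\one,\qquad\mu=-(I-Q)b,\qquad\gamma_j=2\lambda_jG_{jj}\ge\Sigma_{jj}.
\]

Let $g=\bE_j\sum_{k<N}e_{S_k}$ be the occupation vector up to a stopping time $N\le\zeta$. Then $g^T(I-Q)=(e_j-\pi)^T$, where $\pi=\bE_je_{S_N}$ is a subprobability vector. Hence
\begin{equation}\label{occ}
g^T\Sigma g\le2g^T(I-Q)\Lambda g\le2\lambda_jg_j\le\gamma_j,\qquad-\mu\cdot g=b_j-\pi\cdot b\ge-1 .
\end{equation}

The first lemma is a finite difference form of the derivative representations in \cite{BB,BCSG}. It needs no differentiability and allows the process to visit corners.

\begin{lemma}\label{lem:comp}
Let $X,X'$ be solutions on $[t_0,\infty)$ with inputs $\psi$ and $\psi+\Gamma$, where $\Gamma$ is continuous, nonnegative and nondecreasing. Put $\Gamma=0$ on $[-\infty,t_0)$. Let $s_k,s_k'$ be the times \eqref{greedy} for $X,X'$, with $\sup\emptyset=-\infty$. Then $0\le L-L'\le G\Gamma$, and
\[
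\bE_i\sum_{k<\zeta}\Gamma_{S_k}(s_k,t]\le\big[G(X'(t)-X(t))\big]_i\le\bE_i\sum_{k<\zeta}\Gamma_{S_k}(s'_k,t].
\]
\end{lemma}

\begin{proof}
Let $J=L-L'$, extended by $0$ before $t_0$. By (F2), $J$ is nondecreasing and $0\le X'-X=\Gamma+QJ-J$. Thus $0\le G(X'-X)=G\Gamma-J$.

Both $X_i$ and $X_i'$ are positive on $(s_0,t]$, and both vanish at $s_0'$ when this time is finite. Therefore
\[
(\Gamma+QJ)_i(s_0')=J_i(s_0')\le J_i(t)=J_i(s_0)\le(\Gamma+QJ)_i(s_0).
\]
Iterating, and using $Q^k\to0$, gives
\[
\bE_i\sum_{k<\zeta}\Gamma_{S_k}(s_k')\le J_i(t)\le\bE_i\sum_{k<\zeta}\Gamma_{S_k}(s_k).
\]
Now subtract from $(G\Gamma(t))_i=\bE_i\sum_{k<\zeta}\Gamma_{S_k}(t)$.
\end{proof}

\subsection{Concentration of local times}

\begin{lemma}\label{lem:finite}
Fix $x$ and $j$, and let $F(t)=\E L_j(x,t)$.
\begin{itemize}
\item[(a)] $\E\exp\{z(L_j(x,t)-F(t))\}\le\exp(z^2\gamma_jt/2)$ for all $z\in\R$.
\item[(b)] The function $r\mapsto F(r^2)+r^2$ is convex on $[0,\infty)$. Hence $F$ is absolutely continuous, and $\sqrt t\,(F'(t)+1)$ is nondecreasing, where $F'$ is the right derivative.
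\end{itemize}
\end{lemma}

\begin{proof}
Iterate the fixed point equation in (F1), starting from $0$. The error after $k$ steps is at most $Q^kL(x,t)$, so
\begin{equation}\label{var}
L_j(x,t)=\sup\Big\{-\bE_j\sum_{k<N}\big[x+\mu tu_k+Z(tu_k)\big]_{S_k}\Big\}.
\end{equation}
The supremum is over bounded stopping times $N\le\zeta$ and sequences $1\ge u_0\ge u_1\ge\dots\ge0$ in which $u_k$ is a function of $S_0,\dots,S_k$. By continuity, countably many choices suffice.

For one such choice let $g(v)=\bE_j\sum_{k<N}e_{S_k}\one\{u_k\ge v\}$. This is an occupation vector up to a stopping time, so \eqref{occ} applies. By Brownian scaling, $L_j(x,r^2)$ has the law of
\[
\sup\Big\{-g(0)\cdot x-r^2\int_0^1\mu\cdot g(v)\,dv-r\int_0^1g(v)\cdot dZ(v)\Big\}.
\]
Each term is Gaussian with variance at most $\gamma_jr^2$, and (a) is the Gaussian concentration inequality \cite{Ledoux}. Each term becomes convex in $r$ when $r^2$ is added, which gives (b).
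\end{proof}

Part (a) controls $L_j$ only given the initial state. The next lemma removes the conditioning. For $\delta\in(0,1)$ define, for the stationary process,
\[
M_j(r)=\sup_{u\ge0}\big(|L_j(r-u,r]-b_ju|-\delta u\big).
\]

\begin{lemma}\label{lem:lln}
There are absolute constants $c,C$ such that, for every stable RBM, every $j$, and all $s>0$ and $q\ge1$,
\[
\PP\big(|L_j(0,s]-b_js|>\delta s\big)\le\frac C\delta e^{-c\delta^4s/\gamma_j},\qquad\|M_j(r)\|_{L^q}\le Cq\gamma_j\delta^{-5}.
\]
\end{lemma}

\begin{proof}
For the first bound we may assume $\delta^4s\ge\gamma_j$. Let $t_k=2^ks$. For $u>-2t_k$ put $\phi_k(u)=F'(u+2t_k)$, where $F$ is computed from the initial state $x=X(-2t_k)$. For intervals $I\subset(-2t_k,\infty)$ we then have
\[
\int_I\phi_k=\E\big[L_j(I)\mid\cF_{-2t_k}\big].
\]
We shall bound $\omega_k=\sup_{|u|\le t_k}|\phi_k(u)-b_j|$ by downward induction on $k$.

\emph{From averages to values.} For $\eta\le1/4$ consider the intervals $(l\eta t_k,(l+1)\eta t_k]$, $l\in\mathbb Z$, contained in $[-2t_k,2t_k]$. Suppose that the average of $\phi_k$ over each of them is within $\beta\le1$ of $b_j$. Let $|u|\le t_k$, and let $v^-,v^+$ lie in the intervals just before and just after the one containing $u$. Lemma \ref{lem:finite}(b) gives
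\[
(1-2\eta)(\phi_k(v^-)+1)\le\phi_k(u)+1\le(1+\eta)(\phi_k(v^+)+1).
\]
Averaging over $v^\pm$ yields
\begin{equation}\label{tauber}
\omega_k\le\beta+6\eta .
\end{equation}

\emph{The largest scales.} By \eqref{rbm}, $\E|L_j(I)-b_j|I||=O(1+|I|^{1/2})$, with a constant depending on the model. For fixed $\eta$, the averages above therefore tend to $b_j$ in $L^1$ as $k\to\infty$. As $\eta$ is arbitrary, \eqref{tauber} shows that $\omega_k\to0$ in probability, and so almost surely along a subsequence. No rate is needed here.

\emph{The inductive step.} Take $\eta=\eta_k=c_0\delta2^{-k/8}$, with $c_0$ chosen so that $7\sum_k\eta_k=\delta/2$. Let $I$ be one of the at most $4/\eta_k$ intervals at scale $k$. Then
\[
\int_I(\phi_k-\phi_{k+1})=\E\big[L_j(I)\mid\cF_{-2t_k}\big]-\E\big[L_j(I)\mid\cF_{-4t_k}\big].
\]
Apply Lemma \ref{lem:finite}(a) from time $-4t_k$ to each endpoint of $I$, and use the conditional Jensen inequality. The right side is then a difference of two centered subgaussian variables with variance parameter $6\gamma_jt_k$. Its modulus exceeds $\eta_k|I|$ with probability at most $4\exp(-c\eta_k^4t_k/\gamma_j)$. The sum of these probabilities over $I$ and $k$ is at most
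\[
\sum_{k\ge0}C\delta^{-1}2^{k/8}\exp(-c\delta^42^{k/2}s/\gamma_j)\le C\delta^{-1}\exp(-c\delta^4s/\gamma_j).
\]
Outside these events, \eqref{tauber} gives $\omega_k\le\omega_{k+1}+7\eta_k$ whenever $\omega_{k+1}+\eta_k\le1$. Descending from a large $k$ in the subsequence, we get $\omega_0\le\delta/2$. Finally, Lemma \ref{lem:finite}(a) shows that $|L_j(0,s]-\int_0^s\phi_0|\le\delta s/2$ outside an event of probability $4e^{-c\delta^2s/\gamma_j}$. This proves the first bound.

For the second, let $a\ge\gamma_j\delta^{-4}$ and $u_k=a(1+\delta/8)^k$. If $|L_j(r-u_k,r]-b_ju_k|\le\delta u_k/4$ for all $k\ge0$, then $M_j(r)\le2a$ because $L_j$ is monotone. A union bound gives $\PP(M_j(r)>2a)\le C\delta^{-2}\exp(-c\delta^4a/\gamma_j)$, and the moment bound follows.
\end{proof}

\begin{lemma}\label{lem:moments}
For every $j$ we have $m_j\ge\Sigma_{jj}/(2e)$. If $b_j\ge1/\kappa$, then, with constants depending only on $\kappa$,
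\[
\PP(X_j>0\text{ on }[0,s])\le Ce^{-cs/\gamma_j},\qquad\|X_j(0)\|_{L^2}\le C\gamma_j .
\]
\end{lemma}

\begin{proof}
It\^o's formula for $e^{-X_j/a}$ in stationarity gives
\[
\frac{\Sigma_{jj}}{2a^2}\,\E e^{-X_j(0)/a}\le\frac{\mu_j^++b_j}a\le\frac1a .
\]
Use Jensen's inequality and take $a=\Sigma_{jj}/(2e)$ to get the first claim.

If $X_j>0$ on $[0,s]$ then $L_j(0,s]=0$, so the second claim is Lemma \ref{lem:lln} with $\delta=1/(2\kappa)$. If the last zero of $X_j$ before time $0$ is at $-u$, then $X_j(0)\le u+Z_j(-u,0]$. Hence
\[
\PP(X_j(0)>2a)\le Ce^{-ca/\gamma_j}+\PP\Big(\sup_{u\le a}Z_j(-u,0]>a\Big)\le Ce^{-ca/\gamma_j}.\qedhere
\]
\end{proof}

\subsection{The mean duration of a block}

For the rest of Section \ref{sec:little}, Assumption \ref{a1} is in force and constants depend only on $\alpha,\kappa,K$. We may take $n$ large, since otherwise Theorem \ref{thm:little} is trivial. Set
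\[
\ell=\lceil n^{1-\alpha/2}\rceil,\qquad\delta=n^{-\alpha/12},\qquad\gamma=2Kn^{1-\alpha}.
\]
Then $\gamma_j\le\gamma$ on $\bar U$, and $\gamma\delta^{-5}\le C\delta\ell$. We write $O_*(a)$ for a random variable whose $L^q$ norm is at most $Cqa$ for all $q\ge1$. By Lemma \ref{lem:lln}, $M_j(r)=O_*(\delta\ell)$ for $j\in\bar U$.

In this subsection $N=\ell\wedge\zeta_U$. For $j\in U$ put
\[
a(j)=\bE_jA_N,\qquad D^y(j,r)=\bE_jB_N,
\]
where $B_N$ is computed from $X^y$ with end time $r$. The first quantity is deterministic, while the second depends on the path of the RBM.

\begin{lemma}\label{lem:block}
For $j\in U$ we have $a(j)\le\kappa K\ell+C\delta\ell$. For each $r\in\R$ there is a random variable $\chi(j,r)=O_*(\sqrt\delta\,\ell)$ such that
\[
|D^y(j,r')-a(j)|\le\chi(j,r)\qquad\text{for all }y\in\cY\text{ and }r'\in[r-1,r].
\]
\end{lemma}

\begin{proof}
A \emph{schedule} is a sequence $r=u_{-1}\ge u_0\ge\dots\ge u_{N-1}$ in which $u_k$ is a function of $S_0,\dots,S_k$. Its gain and its cost are
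\[
\cZ=\bE_j\sum_{k<N}Z_{S_k}(u_k,r],\qquad\cC=\bE_j\sum_{k<N}b(S_k)(u_{k-1}-u_k).
\]
By condition I, $\bE_j[r-u_{N-1}]\le\kappa\cC$. For $\beta>0$ let $V(\beta)=\sup(\cZ-\beta\cC)\ge0$, the supremum being over all schedules. Again countably many suffice. We will show that the times \eqref{greedy} nearly attain $V(1)$, and that this determines their cost.

\emph{Step 1: near optimality.} For $k<N$, the equation for $X^y$ on $(u_k,r]$ reads
\begin{align*}
X^y_{S_k}(r)={}&X^y_{S_k}(u_k)+Z_{S_k}(u_k,r]+y(S_k)\one\{u_k<0\le r\}\\
&+\tilde L_{S_k}(u_k,r]-\bE_j\big[\tilde L_{S_{k+1}}(u_k,r]\mid S_0,\dots,S_k\big],
\end{align*}
where $\tilde L(u)=L^y(u)-bu$. Sum over $k<N$ and take $\bE_j$. The last two terms telescope to the mean of $\sum_{k<N}\tilde L_{S_k}(u_k,u_{k-1}]-\tilde L_{S_N}(u_{N-1},r]$. Therefore, for every schedule,
\[
\Phi^y:=\bE_j\sum_{k<N}X^y_{S_k}(r)=\cZ-\cC+\mathcal R+\mathcal E,
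\]
where
\begin{align*}
\mathcal R&=\bE_j\sum_{k<N}\big(X^y_{S_k}(u_k)+L^y_{S_k}(u_k,u_{k-1}]\big)\ge0,\\
\mathcal E&=\bE_j\sum_{k<N}y(S_k)\one\{u_k<0\le r\}-\bE_j\tilde L_{S_N}(u_{N-1},r].
\end{align*}
We have $S_N\in\bar U\cup\{\partial\}$, and $Gy\le n^{1-\alpha}$ on $\bar U$. By Lemma \ref{lem:comp}, the increments of $L^y$ and $L$ differ by at most $Gy$. Consequently
\[
|\mathcal E|\le\kappa\delta\cC+\bE_jM_{S_N}(r)+2n^{1-\alpha}.
\]

Now take for $(u_k)_{k\ge0}$ the times \eqref{greedy} of $X^y$ with end time $r'$, and call the gain and cost $\cZ^*$ and $\cC^*$. These times are finite because $b>0$. They are zeros of the relevant coordinates, since $X(0)>0$ almost surely and so the zero sets of $X^y$ are closed. For this schedule
\[
\mathcal R=L_j^y(r',r]\le2+M_j(r),\qquad0\le\cC^*-D^y(j,r')\le1 .
\]
Let $\bar M=\bE_jM_{S_N}(r)+M_j(r)+2n^{1-\alpha}+2=O_*(\delta\ell)$. We have shown that, for all $y$ and $r'$,
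\begin{equation}\label{sandwich}
V(1+\kappa\delta)-\bar M\le\Phi^y\le\cZ^*-(1-\kappa\delta)\cC^*+\bar M\le V(1-\kappa\delta)+\bar M .
\end{equation}

\emph{Step 2: scaling and concentration.} Stretching schedules about $r$ by the factor $\beta^{-2}$ shows that $V(\beta)$ has the law of $V(1)/\beta$. It is finite by \eqref{sandwich}. Let $w$ be a median of $V(1)$.

For a fixed schedule, $\cZ=\int_{-\infty}^rg(v)\cdot dZ(v)$ with $g(v)=\bE_j\sum_{k<N}e_{S_k}\one\{u_k<v\}$. Condition on the path up to the first $k$ with $u_k<v$. This writes $g(v)$ as a mixture of occupation vectors of stopped chains started in $U$, with total weight $\bQ_j(u_{N-1}<v)$. By \eqref{occ} and the triangle inequality, $g(v)^T\Sigma g(v)\le\gamma\,\bQ_j(u_{N-1}<v)^2$. Integrating gives
\[
\operatorname{Var}\cZ\le\gamma\,\bE_j[r-u_{N-1}]\le\kappa\gamma\cC .
\]
A Cameron--Martin shift of norm at most $z$ thus changes $\cZ$ by at most $z\sqrt{\kappa\gamma\cC}\le\delta\cC+z^2\kappa\gamma/\delta$. If two noise paths $Z,Z'$ differ by such a shift, then
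\[
V_{Z'}(\beta+\delta)\le V_Z(\beta)+z^2\kappa\gamma/\delta .
\]
By the Gaussian isoperimetric inequality \cite{Ledoux}, the $z$-enlargement of a set of probability at least $1/2$ has probability at least $1-e^{-z^2/2}$. So, with probability at least $1-2e^{-z^2/2}$,
\[
\frac w{\beta+\delta}-\frac{z^2\kappa\gamma}\delta\le V(\beta)\le\frac w{\beta-\delta}+\frac{z^2\kappa\gamma}\delta .
\]
For each $\beta\in[1/2,2]$ this gives
\begin{equation}\label{Vconc}
V(\beta)=w/\beta+O_*(\delta(w+\ell)).
\end{equation}

\emph{Step 3: the size of $w$.} Take expectations in \eqref{sandwich} with $y=0$. Since $\E\Phi^0=a(j)$, both $a(j)$ and $\E V(1)$ equal $w+O(\delta(w+\ell))$.

The same argument applies to the RBM whose covariance $\Sigma^\circ$ is the right side of \eqref{lambda}, because it satisfies Assumption \ref{a1} with the same $h$ and $\lambda$. Mark its quantities by $\circ$. By (F4) and conditions I and II, $a^\circ(j)\le\kappa K\ell$. We can realize $Z^\circ$ as $Z$ plus an independent centered Brownian motion, so Jensen's inequality gives $\E V(1)\le\E V^\circ(1)$. As $\delta$ is small, it follows that
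\begin{equation}\label{wsize}
w\le\kappa K\ell+C\delta\ell,\qquad|a(j)-w|\le C\delta\ell .
\end{equation}

\emph{Step 4: the cost.} Put $\beta_\pm=1-\kappa\delta\pm\sqrt\delta$. By the definition of $V$,
\[
\cZ^*-(1-\kappa\delta)\cC^*\le V(\beta_\pm)\pm\sqrt\delta\,\cC^* .
\]
Combining this with \eqref{sandwich}--\eqref{wsize} gives
\[
\pm\sqrt\delta\,\cC^*\ge V(1+\kappa\delta)-V(\beta_\pm)-2\bar M=\pm\sqrt\delta\,w+O_*(\delta\ell).
\]
The middle expression does not depend on $y$ or $r'$. Thus $|\cC^*-w|$ is bounded by a single variable which is $O_*(\sqrt\delta\,\ell)$, and the lemma follows from \eqref{wsize}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:little}}

We use two martingale inequalities, valid for $q\ge2$. Garsia's inequality \cite[VI.99]{DM} concerns a nondecreasing predictable sequence $(\Theta_k)$ with $\Theta_0=0$. If $\E[\Theta_\infty-\Theta_k\mid\cG_k]\le\E[\xi\mid\cG_k]$ for all $k$, then $\|\Theta_\infty\|_{L^q}\le q\|\xi\|_{L^q}$. Burkholder's inequality \cite{Burk} implies that the maximal function of a martingale with differences $\xi_k$ has $L^q$ norm at most $Cq(\sum_k\|\xi_k\|_{L^q}^2)^{1/2}$.

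\begin{proof}[Proof of Theorem \ref{thm:little}]
We first transfer Lemma \ref{lem:block} to the random times met along the route. Let $\rho=\sqrt\delta\,\ell$ and
\[
\Xi=\max_{k<2n\wedge\zeta_U}\ \sup_{l=0,1,2,\dots}\big(\chi(S_k,t-l)-ln^{-3}\big).
\]
The path $S$ is independent of the RBM. A union bound therefore gives $\PP(\Xi>a)\le Cn^5e^{-ca/\rho}$, so $\Xi=O_*(\rho\log n)$.

For $k<2n\wedge\zeta_U$ let $D_k=D^Y(S_k,t-T_k)$. Then $|D_k-a(S_k)|\le\Xi+T_kn^{-3}$. The first waiting time of a block does not depend on the later steps of the path, so
\[
H_k\le\kappa D_k\le C(\ell+\Xi+T_kn^{-3}).
\]
The discrete Gronwall inequality gives $T_k\le Cn(\ell+\Xi)$ for $k\le2n\wedge\zeta_U$. Hence, for large $n$,
\begin{equation}\label{Dk}
|D_k-a(S_k)|\le2\Xi+1\qquad(k<2n\wedge\zeta_U).
\end{equation}

Stop the sequences $A$ and $B$ at $\zeta_U$. Let $\cG_k$ be generated by the whole RBM, by $Y$, and by $S_0,\dots,S_k$. Both sequences are predictable and nondecreasing. By the Markov property of $S$, on $\{k<\zeta_U\}$,
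\[
\E[B_{k+\ell}-B_k\mid\cG_k]=D_k,\qquad\E[A_{k+\ell}-A_k\mid\cG_k]=a(S_k).
\]
Cover $[0,n]$ by the blocks $[p\ell,(p+1)\ell]$, $0\le p\le n/\ell$. At any step inside a block, the conditional mean of the remaining increment of $A$ or $B$ is at most $C\ell+2\Xi$. By Garsia's inequality, every block increment has $L^q$ norm at most $Cq^2\ell$. The largest block increment therefore has norm at most $Cq^2\sqrt{n\ell}$.

Subtract from each block increment its conditional mean given $\cG_{p\ell}$. By Burkholder's inequality, the resulting martingales have maximal functions of norm at most $Cq^3\sqrt{n\ell}$. The conditional means are controlled by \eqref{Dk} and by the bound $a(j)\le\kappa K\ell+C\delta\ell$. Altogether,
\begin{align*}
\Big\|\max_{k\le n}|B_k-A_k|\Big\|_{L^q}+\Big\|\max_{k\le n}(A_k-\kappa Kk)^+\Big\|_{L^q}
&\le Cq^3\big(\sqrt{n\ell}+n\sqrt\delta\log n\big)\\
&\le Cq^3n^{1-8\eps},
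\end{align*}
since $8\eps=\alpha/25$. Markov's inequality with $q=n^\eps$ completes the proof.
\end{proof}

\section{Proofs: convergence rates}

\begin{proof}[Proof of Theorem \ref{thm:pert}]
In this proof we use the original coordinates. Say that a process \emph{completes} the route $(j_0,\dots,j_k)$ if there are times $0\le u_0\le\dots\le u_k\le t$ such that coordinate $j_l$ vanishes at $u_l$ for each $l$. Equivalently, $T_{k+1}\le t$ for the reversed route. By the definition of $Q$,
\begin{equation}\label{rev}
h_{j_0}P_{j_0j_1}\cdots P_{j_{k-1}j_k}=h_{j_k}Q_{j_kj_{k-1}}\cdots Q_{j_1j_0}.
\end{equation}

Let $x\le x'$, and put $y=x'-x$ and $z=X(x',t)-X(x,t)\ge0$. Then
\[
\|z\|_1=\sum_i\Big(1-\sum_lP_{il}\Big)(R^{-1}z)_i .
\]
Apply Lemma \ref{lem:comp} with $\Gamma\equiv y$ to each $(R^{-1}z)_i$, and reverse the routes by \eqref{rev}. This gives
\begin{equation}\label{l1}
\sum_jy_j\pi_j(x)\le\|z\|_1\le\sum_jy_j\pi_j(x'),
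\end{equation}
where $\pi_j(x)$ is the $\bP_j$-probability that $X(x,\cdot)$ does not complete $(S_0,\dots,S_{\zeta-1})$.

For the upper bound take $x'=X(0)+Y^+$ and $x=(X(0)-Y^-)^+$. Both initial states in $\Delta_Y$ lie between these two, and $y\le|Y|$. We use the right side of \eqref{l1}, which involves $X^{Y^+}$. For the lower bound take $x=X(0)$ and $y=Y$. We use the left side of \eqref{l1}, which involves the stationary process.

Call a route in $U$ with $k\in[1,n]$ entries \emph{bad} if its reversal violates \eqref{little} at index $k$, for the process in question. Since $y\le R^{-1}|Y|\le nh$ on $U$, identity \eqref{rev} gives
\[
\sum_jy_j\bP_j\big((S_0,\dots,S_{N-1})\text{ is bad}\big)\le n^2\sum_{i\in U}h_i\,\bQ_i\big(\text{\eqref{little} fails for some }k\le n\wedge\zeta_U\big).
\]
By Theorem \ref{thm:little}, the expectation of the right side is at most $e_n$.

If $(S_0,\dots,S_{N-1})$ is not bad, then its reversal satisfies
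\[
A_N-n^{1-\eps}\le B_N\le T_N\le\kappa B_N\le\kappa(A_N\wedge\kappa KN)+2\kappa n^{1-\eps}.
\]
Outside the event defining $p_j^+$, we have $N=\zeta$ and the whole route is completed. On the event defining $p_j^-$, the initial segment is not completed, and so neither is the whole route. Taking expectations in \eqref{l1} proves both bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
In normalized coordinates $b=\one$, and $|\mu_j|=1-\sum_lQ_{jl}$ is the killing probability of the reversed chain at $j$.

Let $X^{(\theta)}$ be the stationary solution with drift $\mu/\theta$ and the same noise. By scaling it has the law of $(\theta X(u/\theta^2))_{u\in\R}$, so its age at $i$ has the law of $\theta^2\tau_i$. Let $X^{(\theta,u)}$ agree with $X^{(\theta)}$ up to time $-u$ and use the drift $\mu$ afterwards. By (F2) it lies between $X$ and $X^{(\theta)}$. Moreover, $X^{(\theta,u)}(0)$ has the law of $X(\theta X(\infty),u)$. This domination and (F3) show that $\Psi_i^\theta(u)\to0$ as $u\to\infty$.

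(i) It is enough to treat $t'<\infty$. The processes $X^{(\theta,t)}$ and $X^{(\theta,t')}$ agree at time $-t'$. Their inputs differ by the drift $(1-\theta^{-1})|\mu|$ acting on $[-t',-t]$. Apply Lemma \ref{lem:comp} with end time $0$. It shows that
\[
(1-\theta^{-1})^{-1}\big[G\big(X^{(\theta,t)}(0)-X^{(\theta,t')}(0)\big)\big]_i
\]
lies between the values, for these two processes, of
\[
\int_t^{t'}\bE_i\sum_{k<\zeta}|\mu(S_k)|\one\{T_{k+1}>u\}\,du=\int_t^{t'}\bQ_i(T_\zeta>u)\,du .
\]
A larger process has fewer zeros, and hence a larger $T_\zeta$. Both values therefore lie between those for $X$ and $X^{(\theta)}$. Taking expectations gives (i).

(ii) Put $X^\pm=X^{(\theta^{\pm1},0)}$ and $J=L^--L^+$. The two laws to be compared are stochastically between those of $X_i^-(t)$ and $X_i^+(t)$. Their distance is therefore at most $\E[X_i^+(t)-X_i^-(t)]$.

At a zero of $X^{(\theta)}_i$ both $X_i^+$ and $X_i^-$ vanish. Also, $X_i^+-X_i^-$ can decrease only through the growth of $J_i$. So for any $s>0$,
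\[
X_i^+(t)-X_i^-(t)\le J_i(t,t+s]+X_i^{(\theta)}(t)\,\one\big\{X_i^{(\theta)}>0\text{ on }[t,t+s]\big\}.
\]
By (i) and \eqref{deficit}, the first term has mean at most $(\theta-\theta^{-1})sp$. By Lemma \ref{lem:moments} and the Cauchy--Schwarz inequality, the second has mean at most $C\theta\gamma_i\exp(-cs/(\theta^2\gamma_i))$. Choose $s=C\theta^2\gamma_i\log(e/p)$.

(iii) The map $x\mapsto[GX(x,t)]_i$ is convex by \eqref{var} and nondecreasing by (F2). Hence $\theta\mapsto\Psi_i^\theta(t)$ is convex and nondecreasing, and it vanishes at $\theta=1$. For $\theta>1$, part (i) gives
\[
\E(\tau_i/4-t)^+\le-\Psi_i^{1/2}(t)\le-\Psi_i^0(t)\le\frac{\Psi_i^\theta(t)}{\theta-1}\le\frac1\theta\,\E(\theta^2\tau_i-t)^+ .
\]
Part (i) also shows that $\E\tau_i<\infty$, so the first claim follows on letting $\theta\downarrow1$.

If $x\le\theta m$, then $G\ge I$ and Jensen's inequality give
\[
\E[X_i(x,t)-X_i(\zero,t)]\le\Psi_i^\theta(t)-\Psi_i^0(t)\le\E(\theta^2\tau_i-t)^+ .
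\]
The same bound holds with $X(\infty)$ in place of $x$. Both differences are nonnegative, and the triangle inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unif}]
In normalized coordinates $\gamma_j\le2K^2$. Lemma \ref{lem:moments} gives $c\le m_j\le\|X_j(0)\|_{L^2}\le C$, so $ck\le A_k\le Ck$. Assumption \ref{a1} holds with $U=\{1,\dots,d\}$, $\alpha=1/2$ and any $n\ge K^2$.

Take $n=\lceil C_0t\rceil$, with $C_0\ge K^2$ so large that $cn-n^{1-\eps}>t$. Work on the event of Theorem \ref{thm:little}. If $\zeta\le n$, then
\[
A_\zeta-n^{1-\eps}\le\tau_i\le\kappa(A_\zeta+n^{1-\eps}).
\]
If $\zeta>n$, then $\tau_i$ and $A_\zeta$ both exceed $t$. This proves \eqref{agetail}.

By Lemma \ref{lem:comp},
\[
0\le X_i(t)-X_i(\zero,t)\le\bE_i\sum_{k<\zeta}X_{S_k}(0)\one\{T_{k+1}>t\}.
\]
The right side has mean at most $C\bE_i\zeta$, which proves \eqref{origin} for bounded $t$. For large $t$ take $n=\lceil c_1t\rceil$, with $c_1$ so small that \eqref{little} forces $T_{n\wedge\zeta}\le t$. The terms with $k\ge n$ have total mean at most $C\bE_i(\zeta-n)^+$. By the Cauchy--Schwarz inequality and Theorem \ref{thm:little}, the remaining terms have total mean at most $Cne^{-n^\eps/2}$.
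\end{proof}

\section{Proofs: perturbations for the Symmetric Atlas model}

\begin{proof}[Proof of Theorem \ref{thm:atlas}]
We use the original coordinates. Here $\kappa=1$ and
\[
h_j=b_j=2\Big(1-\frac j{d+1}\Big),\qquad(R^{-1})_{jl}\le2j,
\]
and \eqref{lambda} holds with $\lambda_j\equiv\overline\sigma^2$. Choose
\[
\alpha=\tfrac1{10},\qquad n=\lceil t^{1+\eps}\rceil,\qquad j_*=\big\lfloor t^{0.55}\wedge(d^2t)^{1/4}\big\rfloor,\qquad U=\{1,\dots,j_*\},
\]
where $\eps=\alpha/200$. Then $n^{1-\eps}=o(t)$, $j_*/\sqrt t\to\infty$ and $j_*/d\to0$. In particular $b_j=2+o(1)$ uniformly on $\bar U$. Assumption \ref{a1} eventually holds with $K=1\vee\overline\sigma^2$, and $e_n=o(t^{-1/2})$.

For large $t$ we have $|Y|\in\cY$ on the event $\{\|Y\|_1\le t^{0.3}\}$. We apply Theorem \ref{thm:pert} to $Y$ multiplied by the indicator of this event. By \eqref{l1}, the truncation changes $\Delta_Y(t)$ and both sums in that theorem by at most
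\[
\E\big[\|Y\|_1;\ \|Y\|_1>t^{0.3}\big]\le t^{-0.6}\,\E\|Y\|_1^3=o(t^{-1/2}).
\]
Errors of this size can be absorbed because $\E\|Y\|_1>0$.

It remains to estimate $p_j^\pm(t)$. Let $\zeta_0$ be the hitting time of $0$ for simple random walk on $\mathbb Z$ started at $j$. By the reflection principle,
\[
\PP(\zeta_0>u)\asymp1\wedge\frac j{\sqrt u},\qquad\PP(\zeta_0>u)\sim j\sqrt{\frac2{\pi u}}\quad\text{for fixed $j$ as }u\to\infty .
\]
For $j\le j_*$ we have $N=\zeta=\zeta_0$ unless $\zeta_0>n$ or the walk reaches $j_*+1$ before $0$. This exceptional event has probability at most $Cj/\sqrt n+j/j_*$, which is $o(j/\sqrt t)$ uniformly in $j$.

For $j\le\sqrt t$ it follows that
\[
p_j^+(t)\le\PP(K\zeta_0>t/2)+o(j/\sqrt t)\le Cj/\sqrt t,
\]
and for larger $j$ we use $p_j^+\le1$. Lemma \ref{lem:moments} gives $m_l/h_l\ge c$ for all $l$. So, for $j\le\sqrt t$,
\[
p_j^-(t)\ge\PP(c\zeta_0>2t)-o(j/\sqrt t)\ge c'j/\sqrt t .
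\]
This proves the first two bounds.

If $\sigma_k\equiv1$, then (F4) gives $m_l/h_l=b_l^{-2}=1/4+o(1)$ uniformly on $U$. Thus $A_N=(1+o(1))N/4$. For each fixed $j$, the quantities $p_j^+(t)$ and $p_j^-(t)$ are then bounded, from above and from below respectively, by
\[
\PP\big(\zeta_0>(4+o(1))t\big)+o(t^{-1/2})=\frac{j+o(1)}{\sqrt{2\pi t}} .
\]
Since $\sqrt t\,p_j^+(t)\le Cj$ for all $j$, dominated convergence gives the stated asymptotics.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BB} S. Banerjee and B. Brown. Dimension-free local convergence and perturbations for reflected Brownian motions. \emph{Ann. Appl. Probab.} 33 (2023). arXiv:2009.12937.
\bibitem{BBud} S. Banerjee and A. Budhiraja. Parameter and dimension dependence of convergence rates to stationarity for reflecting Brownian motions. \emph{Ann. Appl. Probab.} 30 (2020), 2005--2029.
\bibitem{survey} S. Banerjee and A. Budhiraja. Long time behavior of finite and infinite dimensional reflected Brownian motions. arXiv:2208.02855.
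\bibitem{BenCr} P. B\'enilan and M. G. Crandall. Regularizing effects of homogeneous evolution equations. In \emph{Contributions to Analysis and Geometry}, Johns Hopkins Univ. Press (1981), 23--39.
\bibitem{BC} J. Blanchet and X. Chen. Rates of convergence to stationarity for reflected Brownian motion. \emph{Math. Oper. Res.} 45 (2020), 660--681.
\bibitem{BCSG} J. Blanchet, X. Chen, N. Si and P. W. Glynn. Efficient steady-state simulation of high-dimensional stochastic networks. \emph{Stoch. Syst.} 11 (2021), 174--192.
\bibitem{BL} A. Budhiraja and C. Lee. Long time asymptotics for constrained diffusions in polyhedral domains. \emph{Stochastic Process. Appl.} 117 (2007), 1014--1036.
\bibitem{Burk} D. L. Burkholder. Sharp inequalities for martingales and stochastic integrals. \emph{Ast\'erisque} 157--158 (1988), 75--94.
\bibitem{CLP} E. A. Cator, S. I. L\'opez and L. P. R. Pimentel. Attractiveness of Brownian queues in tandem. arXiv:1805.10921.
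\bibitem{DM} C. Dellacherie and P.-A. Meyer. \emph{Probabilities and Potential B}. North-Holland, 1982.
\bibitem{HR} J. M. Harrison and M. I. Reiman. Reflected Brownian motion on an orthant. \emph{Ann. Probab.} 9 (1981), 302--308.
\bibitem{HW} J. M. Harrison and R. J. Williams. Brownian models of open queueing networks with homogeneous customer populations. \emph{Stochastics} 22 (1987), 77--115.
\bibitem{KW} O. Kella and W. Whitt. Stability and structural properties of stochastic storage networks. \emph{J. Appl. Probab.} 33 (1996), 1169--1180.
\bibitem{Ledoux} M. Ledoux. Isoperimetry and Gaussian analysis. In \emph{Lecture Notes in Math.} 1648, Springer (1996), 165--294.
\bibitem{LR} D. Lipshutz and K. Ramanan. Pathwise differentiability of reflected diffusions in convex polyhedral domains. arXiv:1705.02278.
\bibitem{MR} A. Mandelbaum and K. Ramanan. Directional derivatives of oblique reflection maps. \emph{Math. Oper. Res.} 35 (2010), 527--558.
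\bibitem{OY} N. O'Connell and M. Yor. Brownian analogues of Burke's theorem. \emph{Stochastic Process. Appl.} 96 (2001), 285--304.
\bibitem{PalPitman} S. Pal and J. Pitman. One-dimensional Brownian particle systems with rank-dependent drifts. \emph{Ann. Appl. Probab.} 18 (2008), 2179--2207.
\bibitem{Reiman} M. I. Reiman. Open queueing networks in heavy traffic. \emph{Math. Oper. Res.} 9 (1984), 441--458.
\bibitem{SS} T. Sepp\"al\"ainen and E. Sorensen. Busemann process and semi-infinite geodesics in Brownian last-passage percolation. arXiv:2103.01172.
\end{thebibliography}

\end{document}
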